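\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{note}{Note}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp conditions for foliation by CR graphs]{Sharp conditions for foliation by graphs of CR mappings, with applications to the Riemann--Hilbert problem and to polynomial hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\C^\ell$ be a smooth generic manifold of codimension $c$, and let $M\subset S\times\C^m$ have generic, Levi nondegenerate fibers. For $S$ of finite type $\tau$, Whittlesey showed that commutators of length at most $\tau+1$ decide whether $M$ is locally foliated by graphs of stationary CR maps. We show that length $c+2$ suffices, and that $S$ need only be minimal, with its points of infinite type forming a null set in dimension $\dim S-1$. The length and the dimension are optimal, and minimality cannot be omitted. A second criterion, with no assumption on type, applies to the Riemann--Hilbert problem on every bounded simply connected domain with smooth connected boundary. For strongly convex fibers over a strictly pseudoconvex boundary, we prove that the polynomial hull of $M$ is a union of holomorphic graphs exactly when $M$ is foliated by stationary solutions.
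\end{abstract}

\maketitle

Suppose that $D\subset\C^\ell$ is a bounded domain with smooth boundary, and write $A(D)$ for the functions continuous on $\overline D$ and holomorphic in $D$. Given a smooth manifold $M\subset\partial D\times\C^m$, the Riemann--Hilbert problem asks for a map $f$ with
\begin{equation}\tag{RH}
f\in A(D)^m,\qquad (z,f(z))\in M\quad\text{for all }z\in\partial D.
\end{equation}

On the disc this problem is closely tied to the polynomial hull $\widehat M$; see [Fo, Wh2]. Alexander and Wermer [AW] and S\l odkowski [Sl] proved that a compact set with convex fibers over the circle has a hull which, over the disc, is a union of holomorphic graphs. For $\ell\ge2$ there are local obstructions. When $m=1$ and the fibers are circles about the origin, these are the equations for pluriharmonic boundary values [Be, BF]. \v Cerne [Ce] described the hull over the ball for completely circled fibers, using analytic discs rather than graphs.

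The closest earlier work is Whittlesey's paper [Wh1], and we know of no later sharpening of it. There $\partial D$ is replaced by a generic manifold $S$ of codimension $c$ and of finite type $\tau$. (The proof uses only that the type is at most $\tau$.) Its Theorem 1 says that $M$ is locally foliated by graphs of certain CR maps, which we call \emph{stationary} after the discs of Lempert [L], if and only if an identity holds for commutators of length at most $\tau+1$. For simply connected $S=\partial D$ and compact $M$, this yields solutions of (RH).

We determine how far these hypotheses can be relaxed. In Theorem 1 the length $\tau+1$ becomes $c+2$, whatever the type. For hypersurfaces of Levi rank at least two it becomes $2$. The same theorem replaces finite type by minimality and a bound on the size of the set of points of infinite type. One would like to assume nothing about $S$, but that statement is false: Examples 1--4 show that the length is optimal, that neither hypothesis can be dropped, and that in general no condition on jets at individual points can work. Theorem 2 gives a criterion of another kind, valid for every $S$ when the fibers are hypersurfaces or totally real.

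Theorem 3 treats (RH) with no assumption on type, and with simple connectivity required of $D$, or of its envelope of holomorphy, instead of $\partial D$. Corollary 1 gives a necessary and sufficient condition for solvability when the fibers are totally real. Theorem 4 shows that the foliation condition is exactly what is needed for the theorem of Alexander, Wermer and S\l odkowski to hold when $\ell\ge2$. Its hard half is a converse to the hull theorem of [Wh1].

Smooth means $C^\infty$. Tangent spaces and dimensions are real, and $J$ is the complex structure. We keep the standing assumptions of [Wh1].
\begin{equation}\label{S}
\left[\ \parbox{0.84\textwidth}{$S\subset\C^\ell$ is defined by smooth real functions $p_1,\dots,p_c$, $1\le c<\ell$, with $\partial p_1,\dots,\partial p_c$ independent. We put $H=TS\cap JTS$ and $n=\ell-c$.}\right.
\end{equation}
\begin{equation}\label{M}
\left[\ \parbox{0.84\textwidth}{$M$ is defined in an open subset of $S\times\C^m$ by smooth real functions $q_1(z,w),\dots,q_d(z,w)$, $1\le d\le m$, with $\partial_wq_1,\dots,\partial_wq_d$ independent. Each fiber $M_z=\{w:(z,w)\in M\}$, $z\in S$, is nonempty and Levi nondegenerate.}\right.
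\end{equation}
The projection $\pi:M\to S$ is a submersion. The forms $\eta_j=i\partial p_j$ and $\theta_k=i\partial q_k$ are real on $M$, and we collect them in columns $\eta,\theta$. The complex tangent bundle of $M$ is $H^M=\ker\eta\cap\ker\theta$. Put
\[
V=\ker\theta\cap\ker d\pi,\qquad N=\{X\in H^M: d\theta(X,Y)=0\text{ for all }Y\in V\}.
\]
These are $J$-invariant; they are the real forms of the spaces so named in [Wh1]. Levi nondegeneracy means that $N\cap V=0$, so $d\pi:N\to H$ is injective. We call $N$ \emph{full} if this map is onto at every point. Then $N$ is a smooth bundle, and each section $X$ of $H$ has a unique lift $\tilde X$ to $N$. A count of equations shows that $N$ is full if $d=1$ or $d=m$ [Wh1, Proposition 1].

Let $H_r$ and, for full $N$, $E_r$ be spanned at each point by the commutators of length at most $r$ of sections of $H$ and of $N$, respectively. Here $1\le r\le\infty$, and we write $E=E_\infty$. The closed set
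\[
Z=\{z\in S:H_\infty(z)\ne T_zS\}
\]
consists of the points of infinite type. We call $S$ \emph{minimal} if it contains no submanifold of smaller dimension whose tangent spaces contain $H$. Whittlesey's condition for commutators of length at most $r$ is
\begin{equation}\tag{$B_r$}
N\text{ is full, and }\eta_1\wedge\dots\wedge\eta_c\wedge\theta_k=0\text{ on }E_r\text{ for }k=1,\dots,d.
\end{equation}

A \emph{connection} is a smooth subbundle of $TM$ whose fibers $d\pi$ maps isomorphically onto those of $TS$. It is \emph{flat} if it is involutive. A vector field $T$ \emph{preserves} $V$ if $[T,Y]$ is a section of $V$ whenever $Y$ is.

Let $\gamma(z,w)$ be the span of the $\partial_wq_k(z,w)$, viewed as a point of a complex Grassmannian. For a continuous map $f$ on an open subset of $S$ with graph in $M$, write $F(z)=(z,f(z))$. We call $f$ \emph{stationary} if $f$ and $\gamma\circ F$ are CR, in the sense of distributions. For smooth $f$, Pl\"ucker coordinates turn this into the requirement in part (III) of [Wh1, Theorem 1]. If $d=m$, every CR map with graph in $M$ is stationary.

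The first two lemmas are contained in the arguments of [Wh1]. We include short proofs.

\begin{lemma}\label{stat}
A smooth map $f$ with graph in $M$ is stationary if and only if $dF(H)\subset N$. Hence the local leaves of a flat connection $\T$ are graphs of stationary maps if and only if $N$ is full and $N\subset\T$.
\end{lemma}

\begin{proof}
If $dF(H)\subset N$, then $dF|_H$ is the inverse of the complex linear map $d\pi|_N$, so $f$ is CR. We may therefore assume that $f$ is CR. Put $a_k=\partial_wq_k\circ F$. The map $\gamma\circ F$ is CR exactly when $\overline La_k$ lies in the span of $a_1,\dots,a_d$ for all $k$ and all $(1,0)$ tangents $L$ to $S$. Equivalently, $\overline La_k$ annihilates every $(1,0)$ tangent $v$ to the fiber. Since $\overline LF=0$, the chain rule gives
\[
\langle\overline La_k,v\rangle=\partial\overline\partial q_k\bigl(v,\overline{dF(L)}\bigr).
\]
These numbers all vanish exactly when $dF(H)\subset N$.
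\end{proof}

Suppose that $N$ is full. Let $\mathfrak g_r$ consist of the linear combinations, with coefficients smooth functions of $z$, of commutators of length at most $r$ of lifts $\tilde X$. Its members project to vector fields on $S$. Their values make up $E_r$, and $d\pi(E_r)=H_r$.

\begin{lemma}\label{conn}
Every member of $\mathfrak g_r$ preserves $V$. If $(B_r)$ holds and $H_r=TS$ on an open set $U$, then $E_r$ is a connection over $U$.
\end{lemma}

\begin{proof}
For a section $Y$ of $V$, the field $[\tilde X,Y]$ is vertical, and $\theta([\tilde X,Y])=-d\theta(\tilde X,Y)=0$. So $\tilde X$ preserves $V$. This property survives brackets and multiplication by functions of $z$.

Locally over $U$, choose $T_i\in\mathfrak g_r$ projecting to a frame of $TS$. Given $T\in\mathfrak g_r$, choose functions $a_i(z)$ so that $T'=T-\sum a_iT_i$ is vertical. The $\eta_j$ are independent on $E_r$, so $(B_r)$ says that each $\theta_k$ is a combination of them there. Since $\eta(T')=0$, the field $T'$ is a section of $V$. It also preserves $V$, so $d\theta(T',V)=0$. Thus $T'$ lies in $N\cap V=0$, and the $T_i$ form a frame of $E_r$.
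\end{proof}

\begin{proposition}\label{length}
Each of the following implies that $E$ is a flat connection over $S\setminus Z$.
\begin{enumerate}
\item[(i)] $(B_{c+2})$ holds.
\item[(ii)] $(B_{r+1})$ holds, and $H_r=TS$ on a dense subset of $S\setminus Z$.
\item[(iii)] $(B_2)$ holds, $c=1$, and the Levi form of $S$ has complex rank at least two on a dense subset of $S\setminus Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to show that $\dim E=\dim S$ over a dense subset of $S\setminus Z$. Indeed, $\dim E$ is lower semicontinuous and $\pi$ is open, so then $\dim E\le\dim S$ over all of $S\setminus Z$. There $E$ projects onto $TS$, so it is a connection. It is flat because it is spanned by a Lie algebra of vector fields.

Assume (ii). Over the open set where $H_r=TS$, Lemma \ref{conn} gives $E_{r+1}=E_r$, a connection. Bracketing with sections of $N$ then produces nothing new, so $E=E_r$ there.

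Assume (i). Every nonempty open subset of $S\setminus Z$ contains a nonempty open set on which $H_1,\dots,H_{c+1}$ have constant dimensions. If $H_j=H_{j+1}$ on that set for some $j\le c$, then $H_j=H_\infty=TS$ there. Otherwise the dimension rises $c$ times. In both cases $H_{c+1}=TS$, so (ii) holds with $r=c+1$.

Assume (iii), and work over the open set where the Levi rank is at least two. By Lemma \ref{conn}, $E_2$ is a connection. Let it be defined locally by independent $1$-forms $\omega^\alpha$. Each $d\omega^\alpha$ vanishes on $N=E_2\cap\ker\eta$, so
\[
d\omega^\alpha=\eta\wedge\beta^\alpha+\sum_\sigma\kappa^\alpha_\sigma\wedge\omega^\sigma
\]
for some $1$-forms $\beta^\alpha,\kappa^\alpha_\sigma$. Differentiating and restricting to $N$ gives $d\eta\wedge\beta^\alpha=0$ on $N$. As $d\eta|_N$ has real rank at least four, $\beta^\alpha|_N=0$. Hence $d\omega^\alpha=0$ on $E_2$, so $E_2$ is flat and equals $E$.
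\end{proof}

The calculation for (iii) is a nonlinear form of a familiar property of Rumin's contact complex [Ru]. For principal connections along equiregular distributions, see [CGJK].

To cross $Z$ we shall use flows instead of commutators. Given a family of vector fields $X$ spanning a bundle, let $\Phi$ denote any finite composition of their flows. The \emph{orbit} of a point $z^0$ is the union of the images of the maps
\begin{equation}\label{e}
e(t)=\exp(t_kX_k)\circ\dots\circ\exp(t_1X_1)(z^0).
\end{equation}
By Sussmann's theorem [Su], an orbit is a connected immersed submanifold which depends only on the bundle. Its tangent spaces are spanned by the fields $\Phi_*X$. Each of its points has the form $e(t)$, where $e$ is a submersion into the orbit at $t$. If the bundle is real analytic, the tangent spaces are spanned by commutators [N, Su]. We need a version of the orbit construction with short flows.

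\begin{lemma}\label{short}
Let $S$ be minimal, and fix a frame of $H$ near $z^0$. For every $\eps>0$, the space $T_{z^0}S$ is spanned by vectors $(\Phi_*X)(z^0)$, where $X$ is in the frame and $\Phi$ is composed of flows of the frame with total time less than $\eps$.
\end{lemma}

\begin{proof}
Let $\rho(\eps)$ be the largest rank of a map \eqref{e}, formed from the frame, at a point with $\sum|t_j|<\eps$. After decreasing $\eps$ we have $\rho(\eps)=\rho(\eps/3)=\rho$. Follow a composition of rank $\rho$ and total time less than $\eps/3$ by its inverse. This gives $e$ and $t^0$ with $\sum|t^0_j|<\eps$ and $e(t^0)=z^0$, such that $e$ has rank $\rho$ at $t^0$, and hence near $t^0$. The image of a small neighborhood of $t^0$ is a $\rho$-dimensional manifold through $z^0$. Every field of the frame is tangent to it, since otherwise appending its flow would raise the rank. By minimality $\rho=\dim S$. The vectors $\partial e/\partial t_j(t^0)$ have the required form.
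\end{proof}

\begin{theorem}\label{main}
Let $S$ and $M$ be as in \eqref{S} and \eqref{M}. Suppose that $S$ is minimal and that $Z$ has Hausdorff measure zero in dimension $\dim S-1$. The following are equivalent.
\begin{enumerate}
\item[(I)] $(B_{c+2})$ holds.
\item[(II)] $N$ is full and is contained in a flat connection $\T$ on $M$.
\item[(III)] Every point of $M$ has a neighborhood which is smoothly foliated by graphs of smooth stationary maps.
\item[(IV)] $(B_\infty)$ holds.
\end{enumerate}
The connection $\T$ is unique. Condition {\rm (I)} may be replaced by $(B_{r+1})$ if $H_r=TS$ on a dense set. It may be replaced by $(B_2)$ if $c=1$ and the Levi form of $S$ has rank at least two on a dense set.
\end{theorem}

\begin{proof}
Lemma \ref{stat} shows that (II) implies (III). Under (III), $N$ is full and lies locally in a flat connection, which must contain $E$. The $c+1$ forms $\eta_1,\dots,\eta_c,\theta_k$ vanish on $N$, which has codimension $c$ in that connection. This gives (IV), and (IV) contains every version of (I).

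Assume any version of (I). By Proposition \ref{length}, $E$ is a flat connection over the dense open set $S\setminus Z$. We extend it near a given $x^0\in M$. Put $z^0=\pi(x^0)$ and fix a frame of $H$ near $z^0$. Take $\eps$ so small that all compositions $\tilde\Phi$ of flows of the lifted frame with total time less than $\eps$ are defined near $x^0$. By Lemma \ref{short}, there is a frame of $TS$ near $z^0$ of the form $Y_j=(\Phi_j)_*X_j$, with each $\Phi_j$ of total time less than $\eps$. The smooth fields
\begin{equation}\label{Y}
\tilde Y_j=(\tilde\Phi_j)_*\tilde X_j
\end{equation}
project to the $Y_j$. They therefore span a connection $\T$ near $x^0$.

Call a point $z$ near $z^0$ bad if, for some $j$, the broken trajectory from $z$ to $\Phi_j^{-1}(z)$ meets $Z$. Running the trajectory backward from the meeting point shows that the bad points lie in finitely many smooth images of subsets of $Z\times[0,1]$. This product is a null set in dimension $\dim S$, so almost no point is bad.

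If $\pi(x)$ is not bad, the lifted trajectories from $x$ stay over $S\setminus Z$. There the flows of sections of $N$ preserve the involutive bundle $E$. Hence $\tilde Y_j(x)\in E(x)$ for all $j$, and $\T(x)=E(x)$. By continuity, $\T=E$ wherever both are defined over $S\setminus Z$. By density, the connections $\T$ agree on overlaps, contain $N$ and are flat. This proves (II).

Finally, a flat connection containing $N$ contains $E$. It is thus determined over $S\setminus Z$, and so everywhere.
\end{proof}

\begin{note}
The hypotheses hold whenever $Z$ is empty. For $c=1$ the condition on $Z$ already implies minimality, because a complex hypersurface in $S$ would lie in $Z$. If $S$ is connected and simply connected and $\pi$ is proper, the leaves of $\T$ are coverings of $S$ and hence global graphs. So the foliation statement of [Wh1, Theorem 2] also holds under the present hypotheses.
\end{note}

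For larger $Z$ we use the freedom in the choice of $q=(q_1,\dots,q_d)$. Let
\[
C=\{X\in\ker\theta: d\theta(X,Y)=0\text{ for all }Y\in\ker\theta\}.
\]
A vertical vector in $C$ lies in $N\cap V$, so $d\pi$ is injective on $C$. We call $q$ \emph{flat} if $\dim C=\dim S$ everywhere. For $d=1$ we have $\dim\ker\theta=\dim S+2m-2$, so flatness is the single equation
\begin{equation}\label{MA}
\partial q\wedge(\partial\overline\partial q)^m=0\quad\text{on }TM.
\end{equation}

\begin{proposition}\label{flat}
{\rm (i)} If $q$ is flat, then {\rm (II)} holds with $\T=C$.

{\rm (ii)} Suppose that {\rm (II)} holds and that the projectable sections of $\T$ preserve $V$. Define the smooth matrix $\mu$ on $M$ by $\theta=\mu\eta$ on $\T$, and extend it smoothly off $M$. Then $q-\mu p$ is flat.
\end{proposition}

\begin{proof}
(i) The bundle $C$ consists of the Cauchy characteristics of $\ker\theta$ and has constant rank, so it is involutive. If $X\in C$ projects into $H$, then $X\in H^M$ and $d\theta(X,V)=0$, so $X\in N$. Thus $N$ is full and lies in $C$.

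(ii) The matrix $\mu$ exists because $\theta$ vanishes on $\T\cap\ker\eta=N$. The forms belonging to $q-\mu p$ are $\theta-\mu\eta$, and their kernel is $\T\oplus V$. Bracketing with a projectable section of $\T$ preserves this kernel, so $\T$ consists of Cauchy characteristics.
\end{proof}

\begin{theorem}\label{any}
Let $S$ and $M$ be as in \eqref{S} and \eqref{M}. Suppose that $d=1$, or that $d=m$, or that $Z$ has no interior. Then {\rm (III)} holds if and only if $M$ has flat defining functions near each of its points.

If $Z$ has no interior, it is also equivalent that $(B_{c+2})$ hold and that the matrix $\mu$, given over $S\setminus Z$ by $\theta=\mu\eta$ on $E$, extend smoothly to $M$.
\end{theorem}

\begin{proof}
Flatness implies (III) by Proposition \ref{flat}(i) and Lemma \ref{stat}. Conversely, let $\T$ be the connection tangent to a local foliation as in (III). We must arrange that its projectable sections preserve $V$. If $d=m$, then $V=0$. If $Z$ has no interior, these sections lie locally in some $\mathfrak g_r$ over $S\setminus Z$, and we use Lemma \ref{conn} and continuity.

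If $d=1$, we correct $\T$ by the method of Gray's stability theorem [Gr]. Take coordinates $(z,t)$ on $M$ near a point over $z^0$, with $t$ in a ball, such that the leaves are $t=\text{const}$ and $\partial/\partial t_1\notin V$. On the fiber over $z$ write $V=\ker\alpha_z$, where $\alpha_z(\partial/\partial t_1)=1$. This is a contact form. Since lifts preserve $V$, it is constant as $z$ moves along integral curves of sections of $H$.

After shrinking the ball, the forms $\alpha^\sigma=(1-\sigma)\alpha_{z^0}+\sigma\alpha_z$, $0\le\sigma\le1$, are contact forms for $z$ near $z^0$. Define $v_\sigma\in\ker\alpha^\sigma$ by
\[
d\alpha^\sigma(v_\sigma,\cdot)=\alpha_{z^0}-\alpha_z\quad\text{on }\ker\alpha^\sigma.
\]
On a smaller ball, the time-one map $\Psi_z$ of $v_\sigma$ carries $\ker\alpha_{z^0}$ to $\ker\alpha_z$. It is smooth in $z$ and depends on $z$ only through $\alpha_z$. So $t'=\Psi_z^{-1}(t)$ is annihilated by $N$, and in the coordinates $(z,t')$ the bundle $V$ does not depend on $z$. Proposition \ref{flat}(ii) applies to the connection $\ker dt'$.

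Now let $Z$ have no interior. Under (III), we get $(B_\infty)$ as in Theorem \ref{main}. The local connections equal $E$ over $S\setminus Z$, so they supply the extension of $\mu$. Conversely, suppose that $(B_{c+2})$ holds and $\mu$ extends. Then $q-\mu p$ is flat over $S\setminus Z$, by Proposition \ref{length}, Lemma \ref{conn} and Proposition \ref{flat}(ii). Since $\dim C$ is upper semicontinuous and at most $\dim S$, it is flat everywhere.
\end{proof}

We turn to (RH), whose solutions are only assumed continuous. The next proof uses the Gaussians of Baouendi and Treves [BT], and is modeled on the principle that the support of a CR distribution is a union of orbits [T]. For $d=1$, its first step is an observation of Webster [We].

\begin{lemma}\label{reg}
If $S$ is a single orbit of $H$, then every stationary map $f:S\to\C^m$ is smooth.
\end{lemma}

\begin{proof}
Fix $x^0=F(z^0)$ and use an affine chart for $\gamma$. The map $w\mapsto(w,\gamma(z^0,w))$ embeds $M_{z^0}$ as a totally real manifold. Indeed, a complex tangent to the image comes from a vector $v\in V$ with $d\gamma(Jv)=i\,d\gamma(v)$. The calculation in Lemma \ref{stat} then gives $v\in N$, so $v=0$.

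Put $k=2m-d$. There is thus a $\C^k$-valued complex affine function $\zeta$ of $(w,\gamma)$ whose differential at $x^0$ maps the tangent space of the fiber onto $\R^k$. With $t=\Re\zeta$, we obtain coordinates $(z,t)$ on $M$ near $x^0$. We may take $t$ in a ball on which
\[
\zeta=t+i\varphi(z,t),\qquad\|\partial_t\varphi\|\le\tfrac12.
\]
The graph of $f$ has the form $t=\tau(z)$, and $g=\zeta\circ F$ is a continuous CR map.

Let $X$ be a section of $H$. Since $\Delta=\det\partial_t\zeta\ne0$, there is a smooth complex field $\Lambda=X+iJX+\sum b_j\,\partial/\partial t_j$ with $\Lambda\zeta=0$. Locally $g$ is a uniform limit of holomorphic polynomials [BT]. Hence the functions
\[
u_\nu=\nu^{k/2}\exp\Bigl(-\nu\sum_j(\zeta_j-g_j(z))^2\Bigr)
\]
satisfy $\Lambda u_\nu=0$ as distributions. We have $|u_\nu|\le\nu^{k/2}e^{-3\nu|t-\tau(z)|^2/4}$. Substitute $t=\tau(z)+\nu^{-1/2}s$ and use dominated convergence. This shows that $u_\nu$ tends, as $\nu\to\infty$, to a positive constant times $\Delta^{-1}\delta$, where $\delta=\delta(t-\tau(z))$ is the Dirac distribution on the graph.

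It follows that $\Lambda\delta=(\Lambda\Delta/\Delta)\delta$. As $\delta$ is real, $(\Re\Lambda)\delta$ is a smooth multiple of $\delta$. Straightening $\Re\Lambda$ shows that its flow preserves the support of $\delta$. In other words,
\[
F(\exp(\sigma X)z)=\exp(\sigma\Re\Lambda)F(z)
\]
for $z$ near $z^0$ and small $\sigma$. Dividing each flow in \eqref{e} into finitely many short ones, we see that $F\circ e$ is smooth for every $e$. Each point of $S$ is reached by some $e$ at a point where $e$ is a submersion, so $F$ is smooth.
\end{proof}

We need two extension theorems. The first is due to Merker [Me, Theorem 3.4] and J\"oricke [J2]: if the orbit of a point $z$ in a smooth hypersurface $U\subset\C^\ell$ is open, then there is a one-sided neighborhood of $z$ to which all continuous CR functions on $U$ extend holomorphically. The second is due to Kerner [K]: a holomorphic germ which continues along every path in a domain of $\C^\ell$ continues along every path in its envelope of holomorphy. The use of Kerner's theorem below follows Nemirovski and Shafikov [NS, \S2.3], who treat pseudoconvex domains. The first assertion of the lemma is due to J\"oricke [J1].

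\begin{lemma}\label{mono}
Let $D\subset\C^\ell$, $\ell\ge2$, be a bounded domain with smooth connected boundary $S$. Then $S$ is a single orbit. If $D$ or its envelope of holomorphy is simply connected, then every continuous CR function $u$ on the universal cover $\tilde S$ descends to $S$.
\end{lemma}

\begin{proof}
The orbits which are not open are complex hypersurfaces, and their union is compact. If it were nonempty, $|z|^2$ would attain a maximum on one of them, which is impossible. So all orbits are open, and there is only one.

Join a given $z\in S$ to a strongly convex point of $S$ by a broken trajectory of $H$. Erasing loops makes it a simple arc, and $\tilde S$ is trivial over some neighborhood $U$ of that arc. The orbit of $z$ in $U$ contains a point of finite type and so is open. Thus all branches of $u$ extend to one and the same one-sided neighborhood of $z$.

Identify a neighborhood of $S$ with $S\times(-\eps,\eps)$, with $D$ on the negative side. By compactness we may cover $S$ by open sets $S_+,S_-$ and decrease $\eps$ so that the branches of $u$ extend locally to $S_+\times(0,\eps)$ and to $S_-\times(-\eps,0)$. By boundary uniqueness and Morera's theorem, they define a holomorphic function on the preimage in $\tilde S\times(-\eps,\eps)$ of the open set
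\[
G=\bigl(S_+\times(0,\eps)\bigr)\cup\bigl(S_-\times(-\eps,0)\bigr)\cup\bigl((S_+\cap S_-)\times\{0\}\bigr).
\]

Choose a smooth $h:S\to(-\eps,\eps)$ which is positive off $S_-$ and negative off $S_+$. Its graph lies in $G$, is a deformation retract of $G$, and bounds a domain $D_h$. Since $G\cap D_h$ is connected, Hartogs' theorem extends every holomorphic function on $G$ to
\[
G'=G\cup D_h=D\cup\bigl(S_+\times[0,\eps)\bigr).
\]
By Kerner's theorem, a germ of the extension of $u$ continues along every path in $G'$. Each resulting germ in $D$ has a single-valued continuation in $D$. This follows from the monodromy theorem, applied in $D$ or, after a second use of Kerner's theorem, in its envelope. Every loop in $G'$ can be pushed into $D$ along the normals. So the continuation is single valued in $G'$, and $u$ descends.
\end{proof}

A solution of (RH) is called stationary if its restriction to the boundary is stationary.

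\begin{theorem}\label{RH}
Let $D\subset\C^\ell$, $\ell\ge2$, be a bounded domain with smooth connected boundary $S$, and suppose that $D$ or its envelope of holomorphy is simply connected. Let $M$ be compact and satisfy \eqref{M}.
\begin{enumerate}
\item[(i)] If $N$ is full, a stationary solution of {\rm (RH)} passes through $x\in M$ if and only if the orbit of $N$ through $x$ has dimension $2\ell-1$. This solution is unique and is smooth on $\overline D$.
\item[(ii)] A stationary solution passes through every point of $M$ if and only if $M$ has global flat defining functions. In that case the graphs of these solutions foliate $M$ smoothly.
\item[(iii)] If $Z$ has measure zero in dimension $2\ell-2$, the conditions in {\rm (ii)} are equivalent to $(B_3)$. If moreover the Levi rank of $S$ is at least two on a dense set, they are equivalent to $(B_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
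(i) Since $M$ is compact, lifts of global sections of $H$ are complete. Since $S$ is a single orbit, each $z\in S$ has a basis of $T_zS$ given by fields $Y_j=(\Phi_j)_*X_j$. The corresponding fields \eqref{Y} are complete and tangent to all orbits of $N$. For a small cube $Q\subset\R^{2\ell-1}$, the map
\[
(t,x)\mapsto\exp(t_1\tilde Y_1)\circ\dots\circ\exp(t_{2\ell-1}\tilde Y_{2\ell-1})(x),\qquad t\in Q,\ x\in\pi^{-1}(z),
\]
trivializes $M$ over a neighborhood of $z$, and it sends each $Q\times\{x\}$ into the orbit of $x$. So every orbit $O$ maps submersively onto $S$, and $O\to S$ is a covering if $\dim O=2\ell-1$.

In that case the local sections of $O$ are stationary by Lemma \ref{stat}. Thus $w$ pulls back from $O$ to a CR map on $\tilde S$. By Lemma \ref{mono} this map descends, so $O$ is the graph of a smooth stationary map on $S$. The global extension theorem for CR functions [Ra] makes it a solution which is smooth on $\overline D$.

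Conversely, a stationary solution is smooth on $S$ by Lemma \ref{reg}. By Lemma \ref{stat}, $N$ is tangent to its graph, which is compact. The graph therefore contains the orbit of each of its points. That orbit projects onto $S$, so it is the whole graph.

(ii) If $q$ is flat, then (II) holds by Proposition \ref{flat}. Under (II) every orbit is tangent to $\T$ and so has dimension $2\ell-1$, and (i) applies.

Conversely, let a stationary solution pass through every point. Then $N$ is full by Lemmas \ref{reg} and \ref{stat}, and the graphs are the orbits. Their tangent spaces are locally spanned by the fields $\tilde Y_j$, so they form a flat connection containing $N$. The flows of the $\tilde Y_j$ are composed of flows of lifts, and hence preserve $V$. Now apply Proposition \ref{flat}(ii).

(iii) We have just seen that the conditions in (ii) are equivalent to (II). Apply Theorem \ref{main} and the note after it.
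\end{proof}

\begin{note}
Simple connectivity was used only to show that an orbit of dimension $2\ell-1$ is a graph. The hypothesis holds whenever $S$ is simply connected, since van Kampen's theorem then makes $\pi_1(D)$ a free factor of $\pi_1(\C^\ell)$.
\end{note}

\begin{corollary}
In Theorem \ref{RH}, let $d=m$. Then every solution of {\rm (RH)} is smooth on $\overline D$, and {\rm (RH)} is solvable if and only if $H^M$ has an orbit of dimension $2\ell-1$. If $S$ and $M$ are real analytic, a solution passes through $x$ if and only if $\dim E(x)=2\ell-1$. For $m=1$ this says that $M$ has infinite type at $x$.
\end{corollary}

\begin{proof}
Here $N=H^M$ is full and every solution is stationary. In the real analytic case $E(x)$ is the tangent space of the orbit through $x$. For $m=1$ we have $\dim M=2\ell$.
\end{proof}

We now show that the foliation condition can be read from the polynomial hull. A convex body is \emph{strongly convex} if its boundary is smooth and has positive principal curvatures.

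\begin{theorem}\label{hull}
Let $D\subset\C^\ell$, $\ell\ge2$, be a bounded strictly pseudoconvex domain with smooth boundary $S$ and polynomially convex closure. Let $M$ be compact and satisfy \eqref{M} with $d=1$, and let each $M_z$ bound a strongly convex body $K_z$. The following are equivalent.
\begin{enumerate}
\item[(a)] The part of $\widehat M$ over $D$ is a union of graphs of holomorphic maps $D\to\C^m$.
\item[(b)] A stationary solution of {\rm (RH)} passes through every point of $M$.
\end{enumerate}
When they hold, the fibers of $\widehat M$ are convex bodies, and their boundaries form a smooth hypersurface over $\overline D$ which is foliated by the graphs of the stationary solutions. If $D$ is simply connected, {\rm (a)} and {\rm (b)} are equivalent to $(B_3)$ when $\ell=2$ and to $(B_2)$ when $\ell\ge3$.
\end{theorem}

\begin{note}
Here $(B_2)$ says that the Levi form of $q$ on $N$ is at each point a multiple of that of $p$. We do not assume that the $K_z$ contain the origin or the values of any holomorphic map. The separating functions in the first half of the proof come from [Wh1, Theorem 4]. The duality argument at the end is that of [AW, Sl].
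\end{note}

\begin{proof}
The boundary $S$ is connected, so the last assertion follows from Theorem \ref{RH}(iii) once the equivalence is known.

Polynomials are dense in $A(D)$, and every point of $S$ is a peak point for $A(D)$ (see [Ra], and use the Oka--Weil theorem). Hence $\widehat M$ lies over $\overline D$, and its fiber over $\zeta\in S$ is $\widehat{M_\zeta}=K_\zeta$. We write $K_z$ for its fiber over any $z\in\overline D$. Let $\mathcal G$ be the set of holomorphic maps $D\to\C^m$ with graph in $\widehat M$. By the maximum principle, these are the bounded holomorphic maps whose cluster values at each $\zeta\in S$ lie in $K_\zeta$. So $\mathcal G$ is convex. We take $q$ to increase outward, and write $a\cdot w=\sum a_jw_j$.

Assume (b). By the proof of Theorem \ref{RH}(ii), the stationary solutions $f_t$, indexed by their values $t\in\Sigma=M_{z^0}$ at a fixed $z^0\in S$, give a diffeomorphism $S\times\Sigma\to M$ under which $V$ is independent of $z$. The average of two of them takes its boundary values in the interiors of the $K_\zeta$. Subtracting a nearby polynomial from $w$, we may assume that $0$ is interior to every $K_\zeta$. By stationarity,
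\[
g_t=\frac{\partial_wq(z,f_t)}{\partial_wq(z,f_t)\cdot f_t}
\]
is CR on $S$. It extends holomorphically, with $g_t\cdot f_t=1$. Both extensions are smooth on $\overline D\times\Sigma$, being solutions of Dirichlet problems with smooth data.

The function $P(z,w)=g_t(z)\cdot w$ is a uniform limit of polynomials on $\widehat M$. By convexity, $P(M)$ misses the ray $(1,\infty)$. The ray is connected and unbounded, so it also misses the polynomial hull of $P(M)$, which contains $P(\widehat M)$. Thus $\lambda f_t(z)\notin K_z$ for $\lambda>1$, while $\lambda f_t\in\mathcal G$ for $0\le\lambda\le1$. For each $z$, the map $t\mapsto f_t(z)/|f_t(z)|$ is homotopic to a homeomorphism onto the unit sphere, and so is onto. It follows that
\[
K_z=\{\lambda f_t(z):0\le\lambda\le1,\ t\in\Sigma\}.
\]
This proves (a). The set $K_z$ is convex because $\mathcal G$ is. It contains a neighborhood of $0$, and its boundary is $\{f_t(z):t\in\Sigma\}$.

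We check that $t\mapsto f_t(z)$ is an embedding. Since $\ell\ge2$, a function in $A(D)$ without zeros on $S$ has none in $D$. Applied to $g_t\cdot(f_t-f_{t'})$ for $t\ne t'$, this gives injectivity. Now let dots denote derivatives along a regular curve in $\Sigma$. If its velocity is not in $V$, then $g\cdot\dot f\ne0$ on $S$. A velocity in $V$ belongs to a curve everywhere tangent to $V$. Along such a curve $g\cdot\dot f\equiv0$, so $\dot g\cdot\dot f=-g\cdot\ddot f$, which is nonzero on $S$ by strong convexity. In both cases $\dot f\ne0$ on $\overline D$.

Now assume (a). Then $K_z=\{f(z):f\in\mathcal G\}$ for $z\in D$, so $K_z$ is convex. Let $\delta(z)$ be the distance from $z$ to $S$; from here on $C$ denotes constants.

Fix $\zeta^0\in S$ and translate $w$ by a constant so that $0$ is interior to $K_{\zeta^0}$. Choose holomorphic coordinates near $\zeta^0$ in which $S$ is strongly convex. By a \emph{small disc} we mean a nonempty section of $D$, in these coordinates, by a complex line close to a complex tangent line at $\zeta^0$. It is a smoothly bounded convex disc with boundary in $S$. Every $z\in D$ near $\zeta^0$ lies on a small disc of diameter at most $C\delta(z)^{1/2}$. For $z\in D$ and $\zeta\in S$ near $\zeta^0$ we claim that
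\begin{equation}\label{sandwich}
(1-C|z-\zeta|^{1/2})K_\zeta\subset K_z\subset(1+C|z-\zeta|^{1/2})K_\zeta.
\end{equation}
By smoothness of $M$, both inclusions hold with $K_z$ replaced by the fiber over any boundary point of that disc. The maximum principle on the disc, for polynomials with $w$ fixed, then gives the first inclusion. Applied to real linear functions of maps in $\mathcal G$, it gives the second.

Choose a thin connected collar $D_0=\{z\in D:\delta(z)<\delta_0\}$ covered by finitely many such neighborhoods. We show that if $f\in\mathcal G$ has $f(z)\in\partial K_z$ at one point of $D_0$, then it does so at all of them. Let $a\in D_0$. By \eqref{sandwich}, after a constant translation of $w$ there is a ball $B$ about $a$ over which all $K_z$ contain a fixed ball $\{|w|\le r\}$. By convexity,
\begin{equation}\label{inner}
(1-\eps)h(z)+\{|w|\le\eps r\}\subset K_z\qquad(h\in\mathcal G,\ z\in B,\ 0<\eps<1).
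\end{equation}
So over $D_0$ the fibers of the interior $\Omega$ of $\widehat M$ are the interiors of the $K_z$. In particular, $A=\{z\in D_0:f(z)\in\operatorname{int}K_z\}$ is open.

The set $\Omega$ is pseudoconvex, being the interior of a polynomially convex set. Hence the functions
\[
u_\eps(z)=\log\eps-\log\operatorname{dist}\bigl((1-\eps)f(z),\partial K_z\bigr)
\]
are plurisubharmonic on $B$. By \eqref{inner} they are at most $-\log r$, and they tend to $-\infty$ on $A\cap B$ as $\eps\to0$. If $a\notin A$, then $u_\eps(a)\ge-\log|f(a)|$, and the sub-mean value inequality forces $A\cap B$ to be empty. Thus $A$ is also closed in $D_0$, as required.

Let $\mathcal E$ be the set of $f\in\mathcal G$ with $f(z)\in\partial K_z$ throughout $D_0$. We show next that these maps are uniformly H\"older continuous. Let $\delta=\delta(z)$ be small, let $\zeta\in S$ be nearest to $z$, and let $z'$ range over the ball of radius $\delta/2$ about $z$. By \eqref{sandwich}, $f(z')$ lies within $C\delta^{1/2}$ of $M_\zeta$. Let $\nu$ be the outer unit normal to $M_\zeta$ at a point nearest to $f(z)$. Strong convexity gives
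\[
|f(z)-f(z')|^2\le C\Re\bigl(\overline\nu\cdot(f(z)-f(z'))\bigr)+C'\delta^{1/2}.
\]
The first term on the right has mean zero in $z'$. Cauchy's estimate therefore gives $|df(z)|\le C\delta^{-3/4}$. By the Hardy--Littlewood lemma, $\mathcal E$ is bounded in $C^{1/4}(\overline D)^m$. By \eqref{sandwich}, its members solve (RH). Since $\widehat M\setminus\Omega$ is closed, $\mathcal E$ is compact in $A(D)^m$.

Given $(\zeta,b)\in M$, use \eqref{sandwich} to choose $z_j\to\zeta$ in $D_0$ and $b_j\in\partial K_{z_j}$ with $b_j\to b$. By (a) there are $f_j\in\mathcal G$ with $f_j(z_j)=b_j$, and these lie in $\mathcal E$. A subsequence converges to a member of $\mathcal E$ passing through $(\zeta,b)$.

It remains to prove that each $f\in\mathcal E$ is stationary. Work near $\zeta^0$ as above. For $z\in\overline D$ choose $\xi(z)\in\C^m$ such that $\Re(\xi(z)\cdot w)\le1$ on $K_z$, with equality at $f(z)$. Put $G=\xi/(\xi\cdot f)$. On $S$ the vector $\xi$ is unique and continuous, and is a positive multiple of $\partial_wq(z,f(z))$.

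Let $\Delta$ be a small disc, $a\in\Delta$ and $h\in A(\Delta)^m$. For small $\eps>0$, the maximum over $\zeta\in\partial\Delta$ of the gauge of $K_\zeta$ at $(f+\eps h)(\zeta)$ is
\[
\lambda=1+\eps\max_{\partial\Delta}\Re(\xi\cdot h)+O(\eps^2).
\]
By the maximum principle, $(f+\eps h)(a)/\lambda\in K_a$. Applying $\xi(a)$ and letting $\eps\to0$ gives
\[
\Re\bigl(\xi(a)\cdot h(a)\bigr)\le\max_{\partial\Delta}\Re(\xi\cdot h).
\]
The Hahn--Banach theorem now provides a probability measure $\sigma$ on $\partial\Delta$ with $\xi(a)\cdot h(a)=\int\xi\cdot h\,d\sigma$ for all such $h$. By the F.~and M.~Riesz theorem, $\xi\,d\sigma=g\,d\omega_a$, where $\omega_a$ is harmonic measure, $g$ lies in the Hardy space $H^1(\Delta)^m$, and $g(a)=\xi(a)$.

The real part of $g\cdot f$ is the Poisson integral of $d\sigma/d\omega_a$ and so is positive. Hence $g\cdot f$ is outer, and $g/(g\cdot f)$ lies in the Smirnov class. Its boundary values agree almost everywhere with the continuous function $G$. Thus $G|_{\partial\Delta}$ extends to a member of $A(\Delta)^m$, whose value at $a$ is $G(a)$. Since $a$ was arbitrary, $G$ itself lies in $A(\Delta)^m$.

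The lines giving small discs form an open set, so $G$ is holomorphic in $D$ near $\zeta^0$ by Hartogs' theorem on separate analyticity. The maximum principle on the discs of diameter at most $C\delta(z)^{1/2}$ shows that $G$ is continuous up to $S$. There it spans $\gamma\circ F$, which is therefore CR. This proves (b).
\end{proof}

We finish with the examples showing sharpness. In the first three, $\C^\ell$ has coordinates $(z_1,\dots,z_n,v_1,\dots,v_c)$ with $z_1=x_1+iy_1$. For a smooth real function $\psi$ and any $1\le d\le m$, define $M$ over $S$ by
\begin{equation}\label{model}
\Im w_1=\psi(x_1)+\sum_{k>d}|w_k|^2,\qquad\Im w_k=0\quad(2\le k\le d).
\end{equation}
Then \eqref{M} holds. The bundle $N$ is cut out of $H^M$ by $dw_k=0$ for $k>d$, and it is full.

Suppose that $S$ is the tube $\Im v_j=\varphi_j(x_1)$, and put $s_j=\Re v_j$ and $u=\Re w_1$. Then $N$ is spanned by the real coordinate fields of $z_2,\dots,z_n$, together with $\partial_{x_1}$ and $\partial_{y_1}-\sum\varphi_j'\partial_{s_j}-\psi'\partial_u$. Up to sign, their only possibly nonzero commutator of length $k\ge2$ is
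\begin{equation}\label{Tk}
T_k=\sum_j\varphi_j^{(k)}(x_1)\,\partial_{s_j}+\psi^{(k)}(x_1)\,\partial_u.
\end{equation}

\begin{example}
The length $c+2$ is optimal for all $\ell,c,m,d$. Take $\varphi_j=x_1^{j+1}$ and $\psi=x_1^{c+2}$. Then $Z$ is empty. Since $E_{c+1}$ is spanned by $N$ and the $c$ fields $T_2,\dots,T_{c+1}$, condition $(B_{c+1})$ holds. But $T_{c+2}$ is vertical and nonzero, so $M$ contains no smooth stationary graph.
\end{example}

\begin{example}
In Theorem \ref{main}, measure zero cannot be relaxed to locally finite measure, for any $\ell,c,m,d$. Take $\varphi_j=x_1^je^{-1/x_1^2}$. Let $\psi=\varphi_1$ for $x_1>0$, and $\psi=0$ otherwise. On each open half-line the $\varphi_j''$ are analytic and linearly independent, so $Z$ is the hypersurface $x_1=0$ of $S$. A submanifold whose tangent spaces contain $H$ contains segments in the $x_1$ direction, and hence points of finite type. So $S$ is minimal.

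By \eqref{Tk}, $(B_\infty)$ holds. But $E$ contains $\partial_{s_1}+\partial_u$ for $x_1>0$ and $\partial_{s_1}$ for $x_1<0$. A smooth stationary graph through a point over $Z$ would be tangent there to both, and so to $\partial_u$. Thus (III) fails.

At every point of $M$, the equations \eqref{model} have the same Taylor series as those with $\psi=0$ or those with $\psi=\varphi_1$, and both of these satisfy (III). So even for minimal $S$, no condition on jets at individual points is equivalent to (III).
\end{example}

\begin{example}
For $c\ge2$, minimality cannot be dropped, even in the real analytic case. Define $S$ by
\[
v_2=e^{x_1^3+ix_1^2}\,\overline v_1,\qquad\Im v_j=x_1^{j+1}\quad(3\le j\le c),
\]
and take $\psi=x_1^2$. Where $v_1\ne0$, the local coordinates $\log(v_1v_2)$ and $i\log(v_2/v_1)$ turn $S$ into the tube of Example 1. So $Z$ lies in $\{v_1=0\}$, which has codimension two in $S$. Off this set $E$ is a flat connection, whose leaves are $w_1=\log(v_1v_2)+\text{const}$ with the other $w_k$ constant. By continuity, $(B_\infty)$ holds everywhere. The leaves are unbounded as $v_1\to0$, so (III) fails.
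\end{example}

\begin{example}
The failure in Example 2 also occurs for (RH). Alter the logarithmic boundary curve of the ball in $\C^2$, away from the axes, so that its curvature vanishes to infinite order at four points and is positive elsewhere. This gives a pseudoconvex Reinhardt domain, diffeomorphic to a ball, for which $Z$ consists of four tori $Z_1,\dots,Z_4$, listed in order.

Let $\lambda_j$ be an affine function of $(\log|z_1|,\log|z_2|)$ defining the tangent line at the $j$th point. On $S$ it vanishes to infinite order along $Z_j$. There is a nontrivial relation $\sum a_j\lambda_j=0$. Put $\psi=\sum_{j\le k}a_j\lambda_j$ between $Z_k$ and $Z_{k+1}$, and $\psi=0$ on the rest of $S$. Then $\psi$ is smooth and not identically zero.

Let $M=\{|w|=e^{\psi(z)}\}\subset S\times\C$. Off $Z$, $\psi$ is locally the real part of a holomorphic function, so (III) holds there and $(B_\infty)$ holds everywhere. By Lemmas \ref{reg} and \ref{stat}, a solution of (RH) would be annihilated by $H$ on the part of $S$ before $Z_1$. That part has finite type, so the solution would be constant there, and hence on $\overline D$. Since $\psi$ is not constant, (RH) has no solution at all.
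\end{example}

\begin{example}
The topological hypothesis of Theorem \ref{RH} is needed. Let $D$ be smoothly bounded and strictly pseudoconvex, and suppose that $\pi_1(D)$ has a proper subgroup of finite index. Take the corresponding finite cover $\rho:Y\to D'$ of a slightly larger strictly pseudoconvex domain. Then $Y$ is Stein, so there is a holomorphic embedding $g:Y\to\C^m$ for some $m$. For small $\eps$ let
\[
M=\{(\rho(y),w):\rho(y)\in S,\ |w-g(y)|=\eps\}.
\]
Its fibers are disjoint unions of spheres, and the local maps $g\circ\rho^{-1}+\text{const}$ show that (III) holds. A solution of (RH) would select a section of $\rho$ over $S$. No such section exists, because $\pi_1(S)\to\pi_1(\overline D)$ is onto [NS, \S2.3].

So among strictly pseudoconvex domains with residually finite fundamental group, the conclusion of Theorem \ref{RH} holds for all $M$ exactly when $D$ is simply connected. We do not know what happens for nontrivial groups without proper subgroups of finite index.
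\end{example}

\end{document}
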